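\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Lorenz System Parameter Determination from Timing Alone, and a One-bit Break of Two-channel Chaotic Cryptosystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that the three parameters and the state of the Lorenz transmitter in a two-channel cryptosystem are determined by a one-bit signal, which tells only whether the synchronizing variable is rising or falling. First, the eigenvalues of the origin are read from the timing of the passages near it. Then a finite record is shown to fix the key exactly, and stably under timing errors. The result holds for almost every orbit attracted by the classical Lorenz attractor, and for any plaintext.
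\end{abstract}

\section{Introduction}

Most cryptosystems based on chaos synchronization use the parameters of a chaotic generator as their secret key \cite{Yang}. The early designs added the plaintext to a chaotic variable, and several of them fell to filtering \cite{Alvarez}. Two-channel designs answered with a nonlinear mixing of plaintext and chaos, sending a separate drive signal to synchronize the receiver.

The design of Jiang \cite{Jiang} is built on the Lorenz system \cite{Lorenz}
\begin{equation}\label{eq:lorenz}
\dot x=\sigma(y-x),\quad \dot y=\rho x-y-xz,\quad \dot z=xy-\beta z .
\end{equation}
One channel carries $x(t)$. The other carries the ciphertext
\begin{equation}\label{eq:cipher}
s=f_1(x,y,z)+f_2(x,y,z)\,m ,
\end{equation}
where $m$ is the plaintext. Jiang's example has $f_1=y^2$, $f_2=1+y^2$ and $(\sigma,\rho,\beta)=(10,28,8/3)$.

Stojanovski \emph{et al.}\ \cite{Stoj} recovered the three parameters from the waveform of one variable, and Solak \cite{Solak} identified $\rho$ given the other two. Orue \emph{et al.}\ \cite{Orue,Orue2} estimated $\beta(\rho-1)$ from the heights of the extrema of $|x|$. In \cite{Orue} they then found $\rho$ and $\beta$ by minimizing a jamming noise, for band-limited plaintexts without a d.c.\ component, and validated the method by simulation. Rigorous recovery results under nondegeneracy conditions were obtained later by nudging \cite{Carlson,Ahmad}. All these methods measure the amplitude of the signal.

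Less is known when amplitudes are missing. Intervals between events can be used to reconstruct an attractor \cite{Sauer,Hegger,Huke}, but the embedding theorems concern generic observations and do not identify the parameters of a given family. Symbolic sequences reveal the parameter of unimodal maps \cite{Arroyo}. We know of no earlier result of that kind for the three parameters of \eqref{eq:lorenz}.

In the present work the eavesdropper receives from the drive channel only the bit $\operatorname{sign}\dot x(t)$. This bit is unchanged by any strictly increasing distortion of the line. For an open set of keys containing that of Jiang's example, and almost every initial state in the basin of the attractor, we prove the following.
\begin{enumerate}
\item No other positive parameters, and no other initial state, produce the same bit signal (Theorem~\ref{th:unique}).
\item Within a compact search set, a finite record suffices. If the bit is wrong during a total time $\varepsilon$, key and state are still determined to within $O(\varepsilon^\alpha)$. For almost every key the exponent is $\alpha=1$, which is optimal (Theorem~\ref{th:finite}).
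\end{enumerate}

Some ideas come from elsewhere. Our estimates near the saddle are of Shilnikov's type \cite{Shil}. Reading eigenvalues from the asymptotics of long times is a method of rigidity theory, used for Anosov flows in \cite{GRH,GLRH}. Sontag \cite{Sontag} used analyticity to reduce identification to finitely many measurements.

\section{Timing properties of the Lorenz attractor}

A \emph{key} is a triple $\theta=(\sigma,\rho,\beta)$ of positive numbers. An orbit $u=(x,y,z)$ exists for all real $t$, is bounded for $t\ge0$, and depends analytically on the key and the initial point. Its \emph{mirror image} $(-x,-y,z)$ is also an orbit. With $Z=\sigma z$ and $w=Z-x^2/2$, Eq.~\eqref{eq:lorenz} gives
\begin{align}
&\ddot x+(\sigma+1)\dot x=\big(\sigma(\rho-1)-Z\big)x,\label{eq:x}\\
&\dot Z=-\beta Z+x(\dot x+\sigma x),\label{eq:Z}\\
&\dot w=-\beta w+(\sigma-\beta/2)x^2.\label{eq:w}
\end{align}

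A \emph{turning instant} is a sign change of $\dot x$. It occurs on the plane $\Sigma=\{x=y\}$, which is the same for all keys. The zero of $\dot x$ is simple on the part $\Sigma^*$ of $\Sigma$ where $x\ne0$ and $z\ne\rho-1$.

For $\rho>1$ the equilibria are the origin $O$ and two points $C^\pm$. The variable $x$ is constant only at $C^\pm$ and on the $z$-axis. The eigenvalues at $O$ are $\lambda$, $-\mu$ and $-\beta$, with $\lambda,\mu>0$ and
\begin{equation}\label{eq:eig}
\mu-\lambda=\sigma+1,\qquad \lambda\mu=\sigma(\rho-1).
\end{equation}
Thus $(\lambda,\mu,\beta)$ determines the key. We put $D=\lambda+\mu$ and $r=\mu/\lambda>1$.

The two branches of the unstable manifold $W^u(O)$ are the \emph{separatrices}. A key is \emph{regular} if $\rho>1$ and $\dot x$ has a first zero on the separatrices, and this zero is simple. Regularity is an open condition.

\subsection{Orbits that do not settle}

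\begin{lemma}\label{lem:settle}
Suppose that the limit set $\omega(u)$ is infinite.
\begin{enumerate}
\item[(a)] $\rho>1$, $\beta<2\sigma$, and $w>0$ on $\omega(u)\setminus\{O\}$.
\item[(b)] A nonconstant orbit in $\omega(u)$ on which $x$ is eventually monotone either tends to $O$ or lies on the one-dimensional strong stable manifold of $C^+$ or $C^-$. In the second case $\dot x=o(e^{-(\sigma+1)t})$.
\item[(c)] If $O\in\omega(u)$, the key is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\rho\le1$ all orbits tend to $O$ \cite{Sparrow}. Convergence for $\beta\ge2\sigma$ is also known, and we recall the argument. Let $a=\beta/2-\sigma>0$ and $n=w+ax^2/\beta$. The function
\[
\frac{\dot x^2}{2}-\frac{\sigma(\rho-1)x^2}{2}+\frac{\sigma x^4}{4\beta}+\frac{\beta n^2}{4a}
\]
has derivative $-(\sigma+1)\dot x^2-\beta^2n^2/(2a)$. By LaSalle's principle, $u$ tends to an equilibrium. For $a=0$ the same holds with a large constant in place of $\beta/(4a)$. Hence $\beta<2\sigma$. Integrating \eqref{eq:w} from $-\infty$ along the bounded orbits of $\omega(u)$ gives $w>0$, unless $x\equiv0$.

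(b) The variable $x$ converges, so the orbit tends to an equilibrium. Suppose that it is $C^\pm$. This point is not asymptotically stable, since otherwise $u$ would converge to it. Its characteristic polynomial is
\[
X^3+(\sigma+\beta+1)X^2+\beta(\sigma+\rho)X+2\sigma\beta(\rho-1),
\]
which has no root in $[0,\infty)$. So there are a complex pair with nonnegative real part and a real root not exceeding $-(\sigma+\beta+1)$.

An orbit that tends to $C^\pm$ off the strong stable manifold does so tangentially to the plane of the complex pair, rotating in it. Every eigenvector at $C^\pm$ has a nonzero $x$-component, so $\dot x$ would oscillate. The orbit therefore lies on the strong stable manifold, and the real root gives the decay rate.

(c) The set $\omega(u)$ contains a separatrix, say the one that starts with $x>0$. On it
\[
\dot w(t)=(\sigma-\beta/2)\int_{-\infty}^te^{-\beta(t-t')}\,2x\dot x\,dt' .
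\]
Hence $\dot Z=\dot w+x\dot x>0$ up to and including the first zero of $\dot x$.

If $\dot x$ had no zero, the separatrix would tend to $C^+$ with $z<\rho-1$. By \eqref{eq:x}, $e^{(\sigma+1)t}\dot x$ would then be positive and increasing, contrary to (b). If the first zero were multiple, \eqref{eq:x} would give $\dddot x=-\dot Zx<0$ there. Then $\dot x$ would be negative just before it, which is false.
\end{proof}

\subsection{Passage near the origin}

An orbit that comes close to the stable manifold $W^s(O)$ slows down near $O$ and leaves along a separatrix. On one side of $W^s(O)$, the variable $x$ makes an additional turn in the middle of this passage. The next lemma computes when it does so. Put
\[
\xi=\dot x+\mu x,\qquad \eta=\lambda x-\dot x .
\]
For $q\in W^s(O)$, the following limits are taken along the orbit of $q$, the second one only when $\beta<\lambda$:
\[
\eta_\infty(q)=\lim_{t\to\infty}e^{\mu t}\eta,\qquad Z_\infty(q)=\lim_{t\to\infty}e^{\beta t}Z .
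\]

\begin{lemma}\label{lem:passage}
Let the key be regular, let $q\in W^s(O)$ lie off the $z$-axis, and let $t_0$ be large. There is an analytic function $v$ near $q$, with $dv\neq0$, whose zero set is the sheet of $W^s(O)$ through $q$, and for which the following holds on the orbits of the points $p$ near $q$.
\begin{enumerate}
\item[(a)] If $v(p)=0$, then $\dot x$ has no zero after $t_0$. If $v(p)>0$, its first two zeros $A(p)<B(p)$ after $t_0$ are simple. If $v(p)<0$, its first zero $B(p)$ after $t_0$ is simple. Moreover,
\begin{equation}\label{eq:leading}
\begin{aligned}
A&=D^{-1}\log(1/|v|)+O(1),\\
B&=\lambda^{-1}\log(1/|v|)+O(1).
\end{aligned}
\end{equation}
All this is uniform for nearby keys, on which $v$ depends analytically.
\item[(b)] Let $p\to q$ with $v(p)>0$ and $|p-q|=O(v(p))$. Then
\begin{equation}\label{eq:main}
\lambda B-DA=C_\theta-\log|\eta_\infty(q)|+E ,
\end{equation}
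where $C_\theta$ depends only on the key and $E=o(e^{-bA})$ for every $b<\min(\beta,\lambda)$. If $\beta<\lambda$, then
\begin{align}
E&=\kappa Z_\infty(q)e^{-\beta A}+o(e^{-\beta A}),\label{eq:E}\\
\kappa&=\frac1D\Big(\frac2\beta+\frac1{r(D+\beta)}-\frac r{D-\beta}\Big)>0.\nonumber
\end{align}
\item[(c)] If $\beta<\lambda$, the pair $(\eta_\infty,Z_\infty)$ determines $q$. If also $\beta<2\sigma$ and $w(q)>0$, then $Z_\infty(q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is invariant under a shift of time and under the mirror symmetry. We may thus assume that $t_0=0$, that $q$ lies in a small box around $O$, and that $\eta(q)>0$.

\emph{Step 1: coordinates.} We have $x=(\xi+\eta)/D$ and
\[
\dot\xi=\lambda\xi-Zx,\qquad \dot\eta=-\mu\eta+Zx .
\]
The local stable manifold is an analytic graph. By symmetry it has the form $\xi=\eta\,k(\eta,Z)$ with $k$ even in $\eta$. Substitution gives
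\[
k=\frac{Z}{D(D+\beta)}+O(Z^2+\eta^2).
\]
Take $v=\xi-\eta k$. In the coordinates $(v,\eta,Z)$,
\begin{equation}\label{eq:v}
\dot v=(\lambda+g)v,\qquad \dot\eta=-\mu\eta+\frac ZD\big(v+(1+k)\eta\big).
\end{equation}
Here $g$ is analytic, $g(0,\eta,Z)=-Z/D+O(Z^2+\eta^2)$, and $g-g(0,\eta,Z)=O(|v\eta|)$.

On $v=0$, the variable $Z$ decays exponentially, so $\eta_\infty$ exists and is not zero. If $\beta<\lambda$, Eq.~\eqref{eq:Z} shows that $Z_\infty$ exists. The pair $(e^{\mu t}\eta,e^{\beta t}Z)$ then obeys a differential equation whose Lipschitz constant is integrable in $t$. By Gronwall's inequality, its limit determines it. Finally, if $\beta<2\sigma$, then $e^{\beta t}w$ increases to $Z_\infty$. This proves (c).

\emph{Step 2: the turn at $A$.} Put $R=v/\eta$ and
\[
\Omega(\eta,Z)=g(0,\eta,Z)-(1+k)Z/D .
\]
Let $\Phi(\eta,Z)$ be the integral of $\Omega$ over $t\geq0$ along the orbit of $(0,\eta,Z)$. It is analytic and even in $\eta$. Since $\Omega=-2Z/D+O(Z^2+\eta^2)$,
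\[
\Phi=-\frac{2Z}{D\beta}+O(Z^2+\eta^2).
\]
As long as $|R|\le2r$, Eqs.~\eqref{eq:Z} and \eqref{eq:v} give
\begin{equation}\label{eq:R}
\frac d{dt}\big(\log|R|+\Phi\big)=D-\frac{ZR}D+O(|R|\eta^2).
\end{equation}
In the same range $\dot\eta/\eta=-\mu+O(Z)$ and $\dot Z=-\beta Z+O(\eta^2)$. Hence $\eta\asymp e^{-\mu t}$, and $Z=O(e^{-bt})$ for every $b<\min(\beta,2\mu)$. By \eqref{eq:R}, $|R|\asymp|v(p)|e^{Dt}$.

Now $\dot x=\lambda\eta(R+k-r)/D$. So $\dot x$ vanishes in this range only if $v>0$, and then at $R=r-k$. By \eqref{eq:x}, $\ddot x>0$ at any such zero, so it is simple and unique. This is $A$, and the first formula in \eqref{eq:leading} follows.

Afterwards the orbit lies in the cone $|\eta|\le|v|/(2r)$, which is forward invariant in the box by \eqref{eq:v}. In this cone $\dot x$ has the sign of $v$.

Put $\Theta=Re^\Phi/r$ and integrate \eqref{eq:R} over $[0,A]$, where $R\asymp e^{-D(A-t)}$. Since $D<2\mu$, the last term contributes $O(e^{-DA})$. We obtain
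\begin{equation}\label{eq:A}
-\log\Theta(p)=DA+E_1+O(e^{-DA}),
\end{equation}
with
\[
E_1=-\Big[\Phi+\log\Big(1-\frac kr\Big)\Big]_{t=A}-\frac1D\int_0^AZR\,dt .
\]
Thus $E_1=O(e^{-bA})$ for every $b<\min(\beta,D)$.

Let $\beta<\lambda$. The forcing term in \eqref{eq:Z} is $O(e^{-2\mu t})$, so $e^{\beta t}Z(t)$ is bounded on $[0,A]$. It tends to $Z_\infty(q)$ when $p\to q$ and $t\to\infty$ with $t\le A$. Also, $R(A-t)\to re^{-Dt}$ for fixed $t$. By dominated convergence,
\[
e^{\beta A}\int_0^AZR\,dt\longrightarrow\frac{rZ_\infty(q)}{D-\beta}.
\]
With the expansions of $\Phi$ and $k$, this gives $e^{\beta A}E_1\to\kappa Z_\infty(q)$. We have $\kappa>0$ because $r/(D-\beta)<1/\lambda<1/\beta$.

\emph{Step 3: the turn at $B$.} The local unstable manifold is an analytic graph over $v$. Let $d$ be the deviation of $(\eta,Z)$ from this graph. In the coordinates $(v,d)$, with $\varphi_t$ the flow, define
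\[
\chi=\int_0^\infty g(\varphi_t(0,d))\,dt-\int_{-\infty}^0g(\varphi_t(v,0))\,dt
\]
and $\Xi=ve^\chi$. The analytic function $g+\dot\chi$ vanishes on $v=0$ and on $d=0$. Therefore
\[
\frac d{dt}\log|\Xi|=\lambda+O(|v|\,|d|).
\]

Let $b_0=\min(\beta,\lambda)$, and let $t_1$ be the time at which $|\Xi|$ reaches a small fixed value. In a small box,
\[
|d|=O(e^{-2b_0t/3}),\qquad |v|=O(e^{-2b_0(t_1-t)/3}).
\]
So the integral of $|v||d|$ over $[0,t_1]$ is $O(e^{-b_0t_1/2})$. The distance from the exit point to the corresponding point of the separatrix obeys the same bound.

As the key is regular, the next zero $B$ of $\dot x$ is simple, and $B-t_1$ is an analytic function of the exit point. Hence
\begin{equation}\label{eq:B}
\lambda B=-\log|\Xi(p)|+C+O(e^{-b_0B/2}),
\end{equation}
with $C$ independent of $p$. The constants above are uniform for nearby keys, so (a) is proved. For $v>0$ we have $B=(1+r)A+O(1)$ and $1+r>2$. The error in \eqref{eq:B} is then $o(e^{-b_0A})$.

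\emph{Step 4: subtraction.} The quotient $\Xi/\Theta=r\eta e^{\chi-\Phi}$ is analytic near $q$. Along $W^s(O)$ its logarithmic derivative is exactly $-\mu$, so its value at $q$ is $r\eta_\infty(q)$. Its value at $p$ differs from this by $O(|p-q|)=O(e^{-DA})$. Subtracting \eqref{eq:A} from \eqref{eq:B} proves (b).
\end{proof}

Call a pair $(\theta,q)$ \emph{good} if $\theta$ is regular, $\beta<2\sigma$, $q\in W^s(O)\cap\Sigma^*$ and $w(q)>0$. Near $q$, the equation $v=0$ defines an analytic arc $c$ in $\Sigma$. Objects that belong to a second key $\tilde\theta$ carry a tilde.

\begin{lemma}\label{lem:rigid}
Let $(\theta,q)$ and $(\tilde\theta,\tilde q)$ be good, with $\beta<\lambda$. Let $H$ be an analytic diffeomorphism between neighborhoods of $q$ and $\tilde q$ in $\Sigma$, with $H(q)=\tilde q$. Suppose that
\[
\tilde v\circ H>0,\qquad \tilde A\circ H=A,\qquad \tilde B\circ H=B
\]
wherever $v>0$. Then $\tilde\theta=\theta$, and $\tilde q$ is $q$ or its mirror image.
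\end{lemma}

\begin{proof}
Since $A\to\infty$ at $c$, the function $\tilde v\circ H$ vanishes on $c$. Its differential is not zero, so $\tilde v\circ H\asymp v$. Let $p\to q$ along a segment transverse to $c$. Equation~\eqref{eq:leading} gives $\tilde D=D$ and $\tilde\lambda=\lambda$.

The left side of \eqref{eq:main} is now the same for both keys. So are its limit and its remainder $E$. By \eqref{eq:E}, $E\asymp e^{-\beta A}$. If $\tilde\beta>\beta$, the second key would give $E=o(e^{-\beta A})$. If $\tilde\beta<\beta$, it would give $E\asymp e^{-\tilde\beta A}$. Hence $\tilde\beta=\beta$, and $\tilde\theta=\theta$ by \eqref{eq:eig}.

Equations~\eqref{eq:main} and \eqref{eq:E} then show that $q$ and $\tilde q$ have the same $|\eta_\infty|$ and the same $Z_\infty$. Lemma~\ref{lem:passage}(c) ends the proof.
\end{proof}

\subsection{Turning instants as coordinates on the attractor}

Call an orbit $u$ \emph{admissible} if there is a hyperbolic periodic orbit $\gamma$ such that, with $\Lambda=\omega(u)$:
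\begin{enumerate}
\item[(A1)] $\Lambda$ is the closure of the set of transverse homoclinic points of $\gamma$, and contains $W^u(\gamma)$;
\item[(A2)] $W^u(\gamma)$ meets $W^s(O)$ transversally at some point;
\item[(A3)] $\beta<\lambda$.
\end{enumerate}

\begin{proposition}\label{prop:adm}
If \eqref{eq:lorenz} has a singular-hyperbolic attractor containing an equilibrium, then Lebesgue almost every orbit in its basin is admissible. This is the case for all keys in an open neighborhood $\mathcal T$ of $(10,28,8/3)$.
\end{proposition}

\begin{proof}
We collect published results on such attractors.
\begin{itemize}
\item Their equilibria have real eigenvalues $\lambda_2<\lambda_3<0<-\lambda_3<\lambda_1$ \cite{MPP,AP}. This excludes $C^\pm$ and, since $\mu>\lambda$, gives (A3).
\item They have dense periodic orbits and are the homoclinic class of one of them \cite{ArPu}. An attractor contains the unstable manifolds of its periodic orbits, so it satisfies (A1).
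\item The unstable manifold of each periodic orbit meets the stable manifold of an equilibrium transversally \cite{MP}, \cite[Ch.~6]{AP}. This is (A2).
\item Almost every orbit in the basin equidistributes for a measure whose support is the whole attractor \cite[Theorems B and C]{APPV}. Its limit set is therefore the attractor.
\end{itemize}
Tucker \cite{Tucker} proved that the classical key has such an attractor, and that it is robust. For $\theta\in\mathcal T$ it is the maximal invariant set of a fixed trapping region.
\end{proof}

From now on $u$ is admissible. A \emph{crossing point} is a point $q\in\Sigma^*$ at which $W^u(\gamma)$ meets $W^s(O)$ transversally. By Lemma~\ref{lem:settle}, $(\theta,q)$ is then good. An arc of $\Lambda\cap\Sigma$ passes through $q$, transversally to $c$.

We shall use standard facts on subanalytic sets \cite{BM,DM}. A compact subanalytic set of dimension at most one will be called \emph{thin}. Thin sets have finite length.

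\begin{lemma}\label{lem:thick}
(a) The set $\Lambda\cap\Sigma^*$ is not empty, and crossing points are dense in it. Each of them is a limit of other crossing points on its own arc $c$.

(b) No nonempty relatively open subset of $\Lambda\cap\Sigma^*$ lies in a thin set. In particular, let $V\subset\Sigma^*$ be open, connected and meet $\Lambda$. An analytic function on $V$ that vanishes on $\Lambda\cap V$ is zero.
\end{lemma}

\begin{proof}
The set $\Lambda$ contains $O$ and a separatrix, whose first turning point lies in $\Sigma^*$. By (A2) and the inclination lemma, $W^s(O)$ accumulates in the $C^1$ sense on compact parts of $W^s(\gamma)$. It thus crosses $W^u(\gamma)$ transversally near every transverse homoclinic point. By (A1), crossing points are dense.

Apply the inclination lemma now to $W^u(\gamma)$ at a homoclinic point. It shows that each small arc of $W^u(\gamma)\cap\Sigma^*$ is a $C^1$ limit of infinitely many disjoint arcs of the same set. This completes (a). It also shows that every relatively open part of $\Lambda\cap\Sigma^*$ has infinite length, which gives (b).
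\end{proof}

\begin{lemma}\label{lem:coord}
There are an open set $W\subset\Sigma^*$ that meets $\Lambda$, and analytic coordinates $\tau=(\tau_1,\tau_2)$ on $W$, such that $\tau_1(p)$ and $\tau_2(p)$ are positive simple zeros of $\dot x$ on the orbit of $p$.
\end{lemma}

\begin{proof}
Take a small rectangle around a crossing point, in coordinates $(a,v)$ on $\Sigma$. We claim that the Jacobian of $(A,B)$ does not vanish identically on its half $v>0$.

Suppose that it does, and fix two points $q_j=(a_j,0)$, $j=1,2$. By Sard's theorem $A$ has arbitrarily large regular values. By \eqref{eq:leading}, the level set of such a value separates $c$ from the opposite side of the rectangle. So it contains a curve that joins the lines $a=a_1$ and $a=a_2$, and $B$ is constant on this curve.

We obtain points $p_j=(a_j,v_j)\to q_j$ with $A(p_1)=A(p_2)$ and $B(p_1)=B(p_2)$. By \eqref{eq:main} and \eqref{eq:E}, $q_1$ and $q_2$ have the same $\eta_\infty$ and $Z_\infty$. This contradicts Lemma~\ref{lem:passage}(c).

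The set $\Lambda$ meets the half rectangle. By Lemma~\ref{lem:thick}(b), the Jacobian is nonzero at one of its points there. Take $\tau=(A,B)$ on a small disc $W$ around that point.
\end{proof}

\section{Breaking the two-channel cryptosystem}

\subsection{Parameter determination}

In the next theorem the candidate key need not be chaotic, nor close to the true one.

\begin{theorem}\label{th:unique}
Let $u$ be an admissible orbit with key $\theta$. Let $\tilde u$ be any orbit, with any key $\tilde\theta$, such that $\tilde x$ is not constant. If $\dot x(t)\,\dot{\tilde x}(t)\ge0$ for all $t\ge0$, then $\tilde\theta=\theta$ and $\tilde u=u$.
\end{theorem}

\begin{proof}
\emph{Step 1: the candidate is locally an analytic function of the sender.} Take a ball that contains $\tilde u(t)$ for $t\ge0$, and a bounded square that contains $\tau(W)$. Let $Y$ be the set of triples $(\tau_1,\tau_2,\tilde p)$ such that $(\tau_1,\tau_2)$ is in the square, $\tilde p\in\Sigma$ is in the ball, and on the $\tilde\theta$-orbit of $\tilde p$ the function $\dot{\tilde x}$ vanishes at $\tau_1$ and $\tau_2$ but not identically.

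The set $Y$ is bounded and subanalytic. Each $\tilde p$ occurs in finitely many triples, so $\dim Y\le2$. By analytic cell decomposition, the square minus a thin set is a finite union of open cells, over each of which $Y$ consists of finitely many analytic graphs. The maps that define these graphs have finite fibers. After enlarging the thin set, they are local diffeomorphisms with values in $\tilde\Sigma^*$.

By Lemma~\ref{lem:thick}(b) we can shrink $W$, keeping it in contact with $\Lambda$, so that $\tau(W)$ lies in one cell and avoids the thin set. Composing with $\tau$ gives analytic diffeomorphisms $H_1,\dots,H_n$ from $W$ into $\tilde\Sigma^*$.

Call $t>0$ a \emph{visit} if $u(t)\in W$. At a visit, $t$, $t+\tau_1$ and $t+\tau_2$ are turning instants of $x$, hence zeros of $\dot{\tilde x}$. Therefore $\tilde u(t)=H_i(u(t))$ for some index $i$.

Let $\Lambda_i$ be the set of limits in $W$ of $u(t)$, as $t\to\infty$ along visits of index $i$. These finitely many closed sets cover $\Lambda\cap W$, so one of them has nonempty relative interior. Shrink $W$ to a disc with $\emptyset\ne\Lambda\cap W\subset\Lambda_i$, and put $H=H_i$. Passing to the limit, for every $p\in\Lambda\cap W$:
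\begin{itemize}
\item $H(p)\in\omega(\tilde u)$;
\item the orbits of $p$ and $H(p)$ satisfy $\dot x\,\dot{\tilde x}\ge0$ at all times, and so have the same turning instants.
\end{itemize}
In particular $\omega(\tilde u)$ is infinite, and Lemma~\ref{lem:settle} applies to $\tilde u$.

\emph{Step 2: the candidate also passes near the origin.} Take a crossing point in $W$ and a small arc $c$ through it. Orbits starting on $c$ have no turning instant after some time $t_0$. For each crossing point $q\in c$, the same is true of the orbit of $H(q)$. By Lemma~\ref{lem:settle}(b), this orbit tends to $O$ or is one of four orbits that tend to $\tilde C^\pm$.

In the second case $H(q)$ is a turning point that precedes the last turning point of that orbit by a time at most $t_0$. This leaves finitely many exceptional $q$. By Lemma~\ref{lem:thick}(a) there are others. Fix a nonexceptional $q$ and put $\tilde q=H(q)$. Then $O\in\omega(\tilde u)$, so $(\tilde\theta,\tilde q)$ is good. Apply Lemma~\ref{lem:passage} to both systems with a common $t_0$.

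\emph{Step 3: the two sides match.} Crossing points of $c$ accumulate at $q$. Their images have no turning instant after $t_0$, so $\tilde v\circ H$ vanishes at those close to $q$. By analyticity it vanishes on $c$ near $q$. Thus $(\tilde v\circ H)/v$ is analytic and nonzero near $q$.

Suppose that it is negative. Compare the first turning instants after $t_0$ along the arc of $\Lambda$ through $q$. On the side $v>0$ we get $A=\tilde B\circ H$, so $D=\tilde\lambda$ by \eqref{eq:leading}. On the side $v<0$ we get $B=\tilde A\circ H$, so $\lambda=\tilde D$. Then $\tilde\lambda=D>\lambda=\tilde D$, which is absurd.

So the quotient is positive. The equalities $\tilde A\circ H=A$ and $\tilde B\circ H=B$ hold at the points of $\Lambda$ near $q$ with $v>0$. By Lemma~\ref{lem:thick}(b) they hold on that whole side. Lemma~\ref{lem:rigid} gives $\tilde\theta=\theta$. It also gives $H(q)=q$, since the mirror image has the opposite sign of $\dot x$.

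\emph{Step 4: the state.} By Lemma~\ref{lem:thick}(a), the nonexceptional crossing points are dense in $\Lambda\cap W$. So $H$ is the identity on $\Lambda\cap W$, and on $W$ by Lemma~\ref{lem:thick}(b). At a visit of index $i$ we have $\tilde u(t)=u(t)$. The keys being equal, $\tilde u=u$.
\end{proof}

The proof shows where each number is found. Let $p\to q$ along an arc of the attractor through a crossing point. Then $B/A$ tends to $1+r$. The distance $|\tau(p)-\tau(q)|$ decays like $e^{-DA}$. The difference $B-(1+r)A$ approaches its limit like $e^{-\beta A}$. These three rates involve only turning instants, and they give the key through \eqref{eq:eig}.

\subsection{Finite and imperfect records}

Write $P=(\theta,u(0))$. For a candidate $\tilde P=(\tilde\theta,\tilde u(0))$, let
\[
\delta_T(\tilde P)=\operatorname{meas}\{t\in[0,T]:\dot x(t)\,\dot{\tilde x}(t)<0\}
\]
be the total time during which the two bits disagree.

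\begin{theorem}\label{th:finite}
Let $u$ be admissible. Let $K$ be a compact set of candidates, none of which has constant $\tilde x$. There are $T,C,\alpha>0$ such that
\begin{equation}\label{eq:stab}
|\tilde P-P|\le C\,\delta_T(\tilde P)^\alpha\qquad\text{for all }\tilde P\in K .
\end{equation}
For all $\theta\in\mathcal T$ outside a set of measure zero, and every orbit whose limit set is the attractor, one can take $\alpha=1$.
\end{theorem}

A shift of $u$ in time shows that no exponent $\alpha>1$ is possible when $K$ is a neighborhood of $P$.

For the proof, take a crossing point $q\in W$ and a small rectangle $V\subset W$ around it. Let $V_+$ be its half $v>0$. For $\tilde\theta$ in a small ball $\mathcal U$ around $\theta$, the implicit function theorem gives an analytic family of diffeomorphisms $H_{\tilde\theta}$ from $V$ into $\Sigma$, with $H_\theta$ the identity. Here $H_{\tilde\theta}(p)$ is the locally unique point whose $\tilde\theta$-orbit has $\dot{\tilde x}=0$ at the times $\tau_1(p)$ and $\tau_2(p)$.

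\begin{lemma}\label{lem:path}
Let $\mathcal U$ be small, and let $\theta_\nu$ be a continuous path in $\mathcal U$ that starts at $\theta$. Suppose that, for all $\nu$ and all $p\in V_+$, the $\theta_\nu$-orbit of $H_{\theta_\nu}(p)$ has $\dot x=0$ at the times $A(p)$ and $B(p)$. Then the path is constant.
\end{lemma}

\begin{proof}
Fix $p$ and put $p_\nu=H_{\theta_\nu}(p)$. Consider the set of $\nu$ for which
\[
v_\nu(p_\nu)>0,\quad A_\nu(p_\nu)=A(p),\quad B_\nu(p_\nu)=B(p).
\]
It contains the initial value. It is open because the zeros are simple. It is closed because, by \eqref{eq:leading}, $v_\nu(p_\nu)$ cannot tend to zero while $A_\nu(p_\nu)$ stays fixed. So it contains every $\nu$.

Letting $p\to q$, we find that $H_{\theta_\nu}(q)$ lies on $v_\nu=0$. The remaining conditions for a good pair are open, so Lemma~\ref{lem:rigid} applies.
\end{proof}

This proof uses only that $(\theta,q)$ is good, that $\beta<\lambda$, and that the coordinates $\tau$ exist near $q$. All three facts persist for nearby keys, with $q$ moved slightly.

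\begin{proof}[Proof of Theorem~\ref{th:finite}]
Let $e_1<e_2<\cdots$ be the positive simple zeros of $\dot x$. The functions $F_j(\tilde P)=\dot{\tilde x}(e_j)$ are analytic on the space of all candidates.

\emph{Step 1: finitely many $F_j$ isolate $P$.} The ring of analytic germs at $P$ is Noetherian. So, for some $N$, the germs of $F_1,\dots,F_N$ generate all the others.

Suppose that $P$ is not an isolated common zero of $F_1,\dots,F_N$. The curve selection lemma gives a nonconstant analytic arc $P_\nu=(\theta_\nu,u_\nu(0))$ of common zeros, starting at $P$. We shorten it so that $\theta_\nu\in\mathcal U$. Each $F_j$ vanishes on an initial part of the arc, hence on all of it.

Let $t>0$ and $p=u(t)\in V$. The times $t$, $t+\tau_1(p)$ and $t+\tau_2(p)$ are among the $e_j$. By local uniqueness and continuity in $\nu$, we have $u_\nu(t)=H_{\theta_\nu}(p)$ on the whole arc.

If $p\in V_+$, the times $t+A(p)$ and $t+B(p)$ are also among the $e_j$. So the hypothesis of Lemma~\ref{lem:path} holds at such points $p$. It holds on $\Lambda\cap V_+$ by continuity, and on $V_+$ by Lemma~\ref{lem:thick}(b). Hence $\theta_\nu=\theta$ and $u_\nu(t)=u(t)$. The arc is constant, a contradiction.

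\emph{Step 2: the estimate.} By the \L ojasiewicz inequality, in an open neighborhood $U$ of $P$,
\begin{equation}\label{eq:loj}
|\tilde P-P|\le C\Big(\sum_{j\le N}|F_j(\tilde P)|\Big)^\alpha .
\end{equation}
Take $T>e_N$ and $U$ small. Then $\dot{\tilde x}$ has one simple zero $\tilde e_j$ near each $e_j$, $j\le N$, and the bits disagree between $e_j$ and $\tilde e_j$. So $|F_j|\le C|\tilde e_j-e_j|\le C\delta_T$. This proves \eqref{eq:stab} in $U$.

By Theorem~\ref{th:unique}, each point of $K\setminus U$ has $\delta_T>0$ for some $T$. The function $\delta_T$ is lower semicontinuous in $\tilde P$ and nondecreasing in $T$. By compactness, for some $T$ it is bounded below by a positive constant on $K\setminus U$. Enlarging $C$ gives \eqref{eq:stab} on $K$.

\emph{Step 3: the exponent.} Let $\theta\in\mathcal T$. Fix a small disc $V_0$ with closure in $V_+$, and shrink $\mathcal U\subset\mathcal T$ so that
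\[
G(\tilde\theta,p)=(\tilde A,\tilde B)\big(H_{\tilde\theta}(p)\big)
\]
is analytic on $\mathcal U\times V_0$. The set $V_+^{\tilde\theta}=H_{\tilde\theta}(V)\cap\{\tilde v>0\}$ is connected. It meets the attractor of $\tilde\theta$, which contains the continuation of $W^u(\gamma)$.

Let $\ell(\tilde\theta)\le3$ be the dimension of the span of the $\tilde\theta$-gradients of the two components of $G(\cdot,p)$, for all $p\in V_0$. Suppose that $\max_{\mathcal U}\ell<3$. Near a key $\theta'$ of maximal $\ell$, choose $\ell$ of these functions with independent gradients. Their common level set contains a nonconstant smooth path from $\theta'$, along which all of $G$ is constant.

The condition of Lemma~\ref{lem:path}, with base key $\theta'$, then holds on $H_{\theta'}(V_0)$. It extends to $V_+^{\theta'}$ by analyticity, and that lemma gives a contradiction. Hence $\ell=3$ off the zero set of a nonzero analytic function on $\mathcal U$. Countably many such balls cover $\mathcal T$, so the excluded keys have measure zero.

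Now let the sender have a key $\theta'\in\mathcal U$ with $\ell(\theta')=3$. Take a tangent vector, with key component $\zeta$, on which all the differentials $dF_j$ of this sender vanish. We repeat Step~1 to first order.

At a time $t$ with $u(t)=H_{\theta'}(p)\in V_+^{\theta'}$, the equations at $t$, $t+\tau_1$ and $t+\tau_2$ force the variation of $u(t)$ to be $\partial_{\tilde\theta}H_{\tilde\theta}(p)\,\zeta$. The equations at the two turning instants of the passage then give $\partial_{\tilde\theta}G(\theta',p)\,\zeta=0$. By Lemma~\ref{lem:thick}(b) this holds for all $p\in V_0$. So $\zeta=0$, and the variation of $u$ is zero too.

Thus six of the $dF_j$ are independent at $P$. The inverse function theorem gives \eqref{eq:loj} with $\alpha=1$, and Step~2 applies.
\end{proof}

\subsection{Plaintext retrieving}

Suppose that $f_1$ and $f_2$ are known and $f_2\ne0$, as in \cite{Jiang}. Let the sender follow an admissible orbit, with $P\in K$. The eavesdropper proceeds as follows.
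\begin{enumerate}
\item Record on $[0,T]$ whether the drive signal is rising or falling. Let $\varepsilon$ bound the total time during which this record is wrong.
\item Select any $\tilde P\in K$ whose bit differs from the record during a time at most $\varepsilon$. The true $P$ is one such candidate.
\item Integrate \eqref{eq:lorenz} from $\tilde P$ and compute
\[
m^*=\frac{s-f_1(\tilde u)}{f_2(\tilde u)} .
\]
\end{enumerate}

Since $\delta_T(\tilde P)\le2\varepsilon$, Theorem~\ref{th:finite} gives $|\tilde P-P|\le C(2\varepsilon)^\alpha$. For $\varepsilon=0$ the key and the state are exact, and $m^*(t)=m(t)$ for all $t\ge0$, whatever the plaintext. For small $\varepsilon>0$, smooth $f_1,f_2$ and bounded $m$, the error in $m^*$ is $O(\varepsilon^\alpha)$ on every fixed bounded interval.

The record can be made by a comparator. Suppose that the line delivers $h(x)$, with $h$ strictly increasing and unknown, and that consecutive samples at period $\Delta$ are compared. The result is right on every sampling interval that contains no turning instant. So $\varepsilon=O(\Delta)$, and for almost every key in $\mathcal T$ the error in the key is $O(\Delta)$.

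If the polarity of the line is unknown, the mirror image of $u$ may be recovered instead. This changes neither the key nor, in Jiang's example, the plaintext.

\section{Conclusions}

The turning instants of $x(t)$ carry the whole key and state of a Lorenz transmitter. Earlier attacks on the cryptosystem of \cite{Jiang} need the analog drive signal. We have shown that a finite one-bit record of it is enough, with no condition on the plaintext and with a stability estimate. Hiding the amplitude of the drive behind a secret monotone characteristic cannot, therefore, make the key unidentifiable.

The theorems concern what the data determine. They give no numerical value for $T$ or $C$, and no bound on the cost of the search in $K$. No simulation was performed. They apply to almost every initial state in the basin, without certifying any particular one. When the analog drive is available, the method of \cite{Orue} remains the more practical attack.

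\end{document}
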